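\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

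\title[Regular functions on real and $p$-adic curves]{Regular functions on real and $p$-adic curves are diophantine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rational functions without poles on the real line form a diophantine subset of $\rr(t)$, which answers a question of Koll\'ar. The corresponding statement holds for every smooth curve over $\rr$ or over a $p$-adic field. Both results follow from a localisation theorem for diophantine holomorphy rings in characteristic $0$. Its proof uses a pencil of surfaces joining a Kummer surface to a cubic of Markov type. The sections of this pencil through a given point are rigid, but have unbounded order of contact with one another.

\medskip\noindent
{\sc Classification (MSC 2020):} 12L05, 11U09, 14H05, 14J28, 14P05.
\end{abstract}

\maketitle

\section{Introduction}

For a field $F$, a set $D\subseteq F^n$ is \emph{diophantine} if it is the projection to $F^n$ of the set of solutions in $F^{n+m}$ of finitely many polynomial equations over $F$, for some $m\in\nat$. These are the sets defined by existential formulas of the language of rings with parameters from $F$.

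Which subrings of a function field in one variable are diophantine has been of interest since Denef's work on Hilbert's 10th Problem for $\rr(t)$ \cite{Den78}. The natural candidates are the \emph{holomorphy rings}, which consist of the functions having no pole in a prescribed set of places. For a rational function field $K(t)$, the known results include the following:
\begin{itemize}
\item if $K$ is $\cc$, $\rr$ or a $p$-adic field, then $K[t]$ is not diophantine, by a theorem of Koll\'ar \cite{Kol08} (see \cite{GPP22} for further negative results);
\item if $K=\ff_q$ with $q\equiv 3\bmod 4$, then $K[t]$ is diophantine \cite{PV26}, and it is reported there that Fehm has obtained this for every $q$;
\item if $K=\rr$, then the ring of functions without poles in $\pp^1(\rr)$ is diophantine, by arguments going back to \cite{Den78};
\item if $K$ is a $p$-adic field, then the valuation rings containing $K$ are diophantine, and so are the holomorphy rings given by the places at which a Pfister form of dimension at least $4$ is anisotropic \cite{BDD}.
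\end{itemize}

Koll\'ar asked in \cite[Question 8]{Kol08} whether the set of rational functions without poles in $\rr$ is diophantine in $\rr(t)$. This ring contains both $\rr[t]$ and the ring from the third item. We answer the question positively, for arbitrary curves and also over $p$-adic fields, by which we mean finite extensions of $\qq_p$.

\begin{thmI}[Corollary \ref{C:real}, Theorem \ref{T:padic}]
Let $K$ be $\rr$ or a $p$-adic field. Let $X$ be a smooth geometrically irreducible curve over $K$, not necessarily projective. Then the ring of functions in $K(X)$ without poles in $X(K)$ is diophantine in $K(X)$.
\end{thmI}

Together with Koll\'ar's theorem, this settles the case of the affine line over every local field $K$ of characteristic $0$: the functions without poles in $K$ form a diophantine subset of $K(t)$ if and only if $K\not\simeq\cc$. Over $\rr$ we can moreover replace $X(\rr)$ by any semialgebraic subset; see Theorem \ref{T:real}.

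The difficulty is the lack of compactness. A function has no pole in $\pp^1(\rr)$ precisely when it is bounded by a constant, and this is a diophantine condition. It has no pole in $\rr$ precisely when it is bounded by $c(1+t^2)^n$ for some $c\in\rr$ and $n\in\nat$, and no existential way to quantify over the exponent $n$ is known. One has to allow poles of every order at one place while excluding them at all nearby places. Our main technical result says that this can be done in considerable generality. Its notation is explained in Section \ref{S:holo}.

\begin{thmII}[Theorem \ref{T:remove}]
Let $K$ be a field of characteristic $0$ and of infinite transcendence degree over $\qq$. Let $F/K$ be a function field in one variable, $\Delta\subsetneq\Val(F/K)$ and $v\in\Val(F/K)$. If $\Oo(\Delta)$ and $\Oo_v$ are diophantine in $F$, then so is $\Oo(\Delta\setminus\{v\})$.
\end{thmII}

Recall that a field is \emph{large} if it is existentially closed in its field of formal Laurent series. Over many large fields the hypothesis on $\Oo_v$ is automatic by \cite{BDD}, and we obtain a closure property.

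\begin{thmIII}[Corollary \ref{C:large}]
Let $F/K$ be as in Theorem II. Assume that $K$ is large and that $K(\sqrt{-1})$ has a quadratic field extension. If $R$ is a diophantine holomorphy ring of $F/K$, then $R[f]$ is diophantine for every $f\in F$.
\end{thmIII}

Our definitions involve algebraically independent parameters from $K$. In particular, we prove nothing for $\qq(t)$ or over the real algebraic numbers.

For Theorem II we need diophantine families of functions which vanish to arbitrarily high order at $v$ and whose other zeros are under control. In characteristic $p$, the Frobenius powers $t^{p^n}$ form such a family \cite{Phe91}. In characteristic $0$ one usually works with finitely generated groups of points on elliptic curves, but in such a group the order of contact at $v$ between distinct points is bounded; see Remark \ref{R:elliptic}. We use a non-commutative group instead. It is generated by the three involutions of a surface of degree $(2,2,2)$ in $(\pp^1)^3$, and the surface moves in a pencil. On one member, a Kummer surface, the involutions commute, so that iterated commutators are very close to the identity near this member. On another member, a cubic of Markov type, one sees that these commutators move a given point. Since a Kummer surface is not uniruled, the sections through a generic point of it cannot be deformed. This gives control over \emph{all} solutions of our equations, although we do not determine them.

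The geometric ingredients are classical. The rigidity argument is a form of Mori's bend-and-break \cite{Mor79}, a technique which Koll\'ar brought to the study of diophantine sets in order to prove negative results. The involutions go back to Markov \cite{Mar80}; for hypersurfaces of degree $(2,\dots,2)$ see \cite{CO15}. That commutators of transformations near the identity are nearer still is the principle behind the Zassenhaus Lemma, applied to non-linear maps in \cite{Ghy93}. The period argument in Section \ref{S:kummer} is an elementary instance of the Hodge-theoretic obstructions to domination by products of curves studied in \cite{Sch96}. In the $p$-adic case we rely on two theorems from \cite{BDD} and on the idea underlying the Kochen operator \cite{Koc69}.

\smallskip
The article is organised as follows. Section \ref{S:holo} reduces Theorem II to the construction of two suitable sets of functions. Section \ref{S:kummer} shows that images of a fixed curve miss the generic point of a general Kummer surface of product type. In Section \ref{S:pencil} we introduce the pencil and study its sections. Section \ref{S:remove} contains the proofs of Theorems II and III. Sections \ref{S:real} and \ref{S:padic} treat real and $p$-adic curves, respectively.

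\section{Holomorphy rings}\label{S:holo}

All fields from now on have characteristic $0$. We use freely that a set which is existentially definable in terms of diophantine sets is again diophantine.

Let $F/K$ be a function field in one variable. We write $\Val(F/K)$ for the set of valuations on $F$ with value group $\zz$ that are trivial on $K$. For $v\in\Val(F/K)$, we denote the valuation ring by $\Oo_v$, its maximal ideal by $\mfm_v$ and the residue field by $Fv$. For $\Delta\subsetneq\Val(F/K)$ we set
$$\Oo(\Delta)=\{f\in F\mid w(f)\geq 0\text{ for all }w\in\Delta\}\,.$$
The rings of this form are the \emph{holomorphy rings of $F/K$}. None of these notions changes when $K$ is replaced by its relative algebraic closure in $F$.

We need two consequences of the Riemann--Roch Theorem. The first is that, for every $v\in\Val(F/K)$, some element of $F$ has $v$ as its only pole. The second is the following; see \cite[Theorem 1.6.5]{Sti09}.

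\begin{thm}[Strong Approximation]\label{T:SA}
Let $\Delta\subsetneq\Val(F/K)$, let $T\subseteq\Delta$ be finite and $n\in\nat$. Given $f_w\in\Oo_w$ for each $w\in T$, there exists $g\in\Oo(\Delta)$ with $w(g-f_w)\geq n$ for all $w\in T$.
\end{thm}

Let $v\in\Val(F/K)$ and $N,N'\subseteq F^\times$. We say that the pair $(N,N')$ \emph{isolates} $v$ if the following hold:
\begin{enumerate}[$(i)$]
\item The sets $v(N)$ and $v(N')$ are not bounded from above.
\item If $r\in N$, $r'\in N'$ and $w\in\Val(F/K)\setminus\{v\}$, then $w(r)\leq0$ or $w(r')\leq 0$.
\end{enumerate}

\begin{prop}\label{P:isolate}
Let $\Delta\subsetneq\Val(F/K)$ and $R=\Oo(\Delta)$. If $(N,N')$ isolates $v$, then
$$\Oo(\Delta\setminus\{v\})=\bigcup_{r\in N,\ r'\in N'}\big(R+r^{-1}R\big)\cap\big(R+r'^{-1}R\big)\,.$$
\end{prop}

\begin{proof}
Let $r\in N$, $r'\in N'$ and $w\in\Delta\setminus\{v\}$. By $(ii)$, one of $R+r^{-1}R$ and $R+r'^{-1}R$ is contained in $\Oo_w$. Hence the right-hand side is contained in the left-hand side.

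Conversely, let $f\in\Oo(\Delta\setminus\{v\})$. By $(i)$, there is $r\in N$ with $v(r)>0$ and $v(fr)\geq0$. The set $T=\{w\in\Delta\mid w(r)<0\}$ is finite and does not contain $v$. By Theorem \ref{T:SA}, there is $g\in R$ with $w(f-g)\geq -w(r)$ for all $w\in T$. Then $(f-g)r\in\Oo_w$ for every $w\in\Delta$. Indeed, for $w\in T$ this holds by the choice of $g$, for $w=v$ by the choice of $r$, and otherwise because $f,g,r\in\Oo_w$. Thus $f\in R+r^{-1}R$. The same argument applies to $N'$.
\end{proof}

\section{Curves on Kummer surfaces}\label{S:kummer}

Consider an element $\lambda\neq0,1$ of an algebraically closed field. Let $E_\lambda$ be the smooth projective curve of genus $1$ given by $W^2=(X^2+1)(X^2+\lambda)$. We take a point with $W=0$ as its origin, so that negation is given by $W\mapsto -W$. The cross-ratio of the four branch points, and hence $j(E_\lambda)$, is a non-constant function of $\lambda$.

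Let $S_\lambda\subseteq\aff^3$ be the irreducible surface
$$Z^2(X^2+1)(Y^2+1)=(X^2+\lambda)(Y^2+\lambda)\,.$$
Using coordinates $(X,W)$ and $(Y,W')$ on two copies of $E_\lambda$ and setting
$$Z=\frac{WW'}{(X^2+1)(Y^2+1)}\,,$$
we identify the function field of $S_\lambda$ with that of $(E_\lambda\times E_\lambda)/\{\pm1\}$. Thus $S_\lambda$ is birational to the Kummer surface of $E_\lambda\times E_\lambda$.

For $\theta\in\cc$ we write $\Lambda_\theta=\qq+\qq\theta+\qq\theta^2$.

\begin{lem}\label{L:periods}
Let $C$ be a smooth projective irreducible curve over $\cc$. There are only countably many $\theta\in\cc$ such that some nonzero holomorphic $1$-form on $C$ has all its periods in $\Lambda_\theta$.
\end{lem}

\begin{proof}
The class of such a form in $H^1(C,\cc)$ can be written as $m_0+\theta m_1+\theta^2m_2$ with $m_0,m_1,m_2\in H^1(C,\qq)$ not all zero. Let $\overline m_i$ be the image of $m_i$ in $H^1(C,\cc)/H^{1,0}(C)$. Then $\overline m_0+\theta\,\overline m_1+\theta^2\,\overline m_2=0$. As $H^1(C,\qq)\cap H^{1,0}(C)=0$, the $\overline m_i$ are not all zero. So each of the countably many triples $(m_0,m_1,m_2)$ accounts for at most two values of $\theta$.
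\end{proof}

\begin{lem}\label{L:dominate}
Let $C$ be a smooth projective irreducible curve over $\cc$. There are only countably many $\lambda\in\cc\setminus\{0,1\}$ for which there exist an irreducible curve $B$ over $\cc$ and a dominant rational map $B\times C\dashrightarrow S_\lambda$.
\end{lem}

\begin{proof}
Consider such a map. We may take $B$ to be smooth and projective. Write $E_\lambda\simeq\cc/(\zz+\zz\theta)$, and let $\widetilde S$ be the Kummer surface of $E_\lambda\times E_\lambda$. Let $\widetilde A$ be the blow-up of $E_\lambda\times E_\lambda$ in its $2$-torsion points, so that we have a double cover $\widetilde A\to\widetilde S$. The form $dz_1\wedge dz_2$ descends to a holomorphic $2$-form $\omega\neq0$ on $\widetilde S$. Since $H_2(\widetilde A,\qq)\to H_2(\widetilde S,\qq)$ is surjective, the periods of $\omega$ lie in $\Lambda_\theta$.

After blowing up points we obtain a birational morphism $\Sigma\to B\times C$ and a surjective morphism $\Sigma\to\widetilde S$. The pull-back of $\omega$ to $\Sigma$ comes from a holomorphic $2$-form $\omega'\neq0$ on $B\times C$. Since $H_2(\Sigma,\qq)\to H_2(B\times C,\qq)$ is surjective, the periods of $\omega'$ lie in $\Lambda_\theta$ as well.

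Write $\omega'=\sum_i\beta_i\wedge\eta_i$, where the $\eta_i$ form a basis of the holomorphic $1$-forms on $C$ and the $\beta_i$ are holomorphic $1$-forms on $B$. Some $\beta_i$ is nonzero, so there exists $\delta\in H_1(B,\zz)$ such that $\eta=\sum_i\big(\int_\delta\beta_i\big)\eta_i\neq0$. For every $\varepsilon\in H_1(C,\zz)$ we have $\int_\varepsilon\eta=\int_{\delta\times\varepsilon}\omega'\in\Lambda_\theta$. By Lemma \ref{L:periods}, this leaves countably many possibilities for $\theta$, hence for $j(E_\lambda)$, and hence for $\lambda$.
\end{proof}

\begin{prop}\label{P:nocurve}
Let $k_1$ be a countable field, $C$ a smooth projective geometrically irreducible curve over $k_1$, and $\Omega$ an algebraically closed extension of $k_1$. Let $\lambda,a,b\in\Omega$ be algebraically independent over $k_1$, and let $Q\in S_\lambda(\Omega)$ have $a$ and $b$ as its first two coordinates. Then every rational map over $\Omega$ from $C$ or from $\pp^1$ to $S_\lambda$ which takes the value $Q$ is constant.
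\end{prop}

\begin{proof}
Since $C$ surjects onto $\pp^1$, it suffices to treat $C$. Suppose that $\psi:C_\Omega\dashrightarrow S_\lambda$ is non-constant and takes the value $Q$. Let $k_2$ be the algebraic closure of $k_1(\lambda)$ in $\Omega$. The map $\psi$ is defined over a finitely generated extension of $k_2$, which is the function field of a smooth $k_2$-variety $T$. Hence $\psi$ gives a rational map $T\times C\dashrightarrow S_\lambda$ over $k_2$. The closure of its image is defined over $k_2$ and contains $Q$. As $a$ and $b$ are algebraically independent over $k_2$, the map is dominant.

At a general point $(t,x)\in (T\times C)(k_2)$, the differential of this map is therefore surjective, and it is nonzero on the tangent line of $C$. Taking an irreducible curve $B\subseteq T$ through $t$ with a suitable tangent direction, we obtain a dominant rational map $B\times C\dashrightarrow S_\lambda$ over $k_2$.

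Fix an embedding of $k_1$ into $\cc$. For every $\lambda'\in\cc$ transcendental over $k_1$, it extends to an embedding $k_2\to\cc$ with $\lambda\mapsto\lambda'$. All these embeddings turn $C$ into the same complex curve. There are uncountably many such $\lambda'$, which contradicts Lemma \ref{L:dominate}.
\end{proof}

\begin{rem}
For $C=\pp^1$, which is the case needed for Koll\'ar's question, Proposition \ref{P:nocurve} only expresses that a Kummer surface in characteristic $0$ is not uniruled.
\end{rem}

\section{A pencil of surfaces}\label{S:pencil}

Let $\lambda,a,b$ be algebraically independent over $\qq$, and let $k_0=\qq(\lambda,a,b)$. We set
$$P=(P_1,P_2,P_3)=(a,b,3)\qquad\text{and}\qquad d=\frac{(a^2+\lambda)(b^2+\lambda)}{9(a^2+1)(b^2+1)}\,,$$
and we consider the following polynomials in $k_0[X_1,X_2,X_3]$:
\begin{align*}
G_0&=dX_3^2(X_1^2+1)(X_2^2+1)-(X_1^2+\lambda)(X_2^2+\lambda)\,,\\
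G_1&=X_1^2+X_2^2+X_3^2-X_1X_2X_3-(a^2+b^2+9-3ab)\,.
\end{align*}
Both vanish at $P$, so $P$ is a constant section of the pencil $G_0+uG_1=0$. We first construct other sections which agree with it to high order at $u=0$. Afterwards we restrict the points at which any section through $P$ can meet it.

For $\{i,j,l\}=\{1,2,3\}$, let $\mu_i$ be the operation on triples which replaces the entry $x_i$ by $x_jx_l-x_i$ and keeps the other two entries. A finite sequence in $\{1,2,3\}$ is called \emph{reduced} if no two consecutive terms are equal.

\begin{lem}\label{L:markov}
For every non-empty reduced sequence $(i_1,\dots,i_m)$, we have $\mu_{i_m}\circ\dots\circ\mu_{i_1}(P)\neq P$.
\end{lem}

\begin{proof}
All entries involved lie in the polynomial ring $\zz[a,b]$. We may thus specialise $a$ and $b$ to $3$ and start from $(3,3,3)$. We claim that, after each step, all entries are at least $3$ and the entry changed last is strictly the largest. After the first step the entries are $6,3,3$ in some order. If the claim holds for a triple with largest entry $x_j$, and $i\neq j$, then $x_jx_l-x_i\geq 3x_j-x_j>x_j$. The claim follows by induction, and it shows that we never return to $(3,3,3)$.
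\end{proof}

\begin{prop}\label{P:contact}
Let $u$ be transcendental over $k_0$ and $n\geq 1$. There exists $y\in k_0(u)^3$ such that $G_0(y)+uG_1(y)=0$, $y\neq P$, and $y_i-P_i\in u^nk_0[u]_{(u)}$ for $i=1,2,3$.
\end{prop}

\begin{proof}
Set $G=G_0+uG_1$. As $G_0$ is a polynomial in $X_1^2,X_2^2,X_3^2$, the eight points given by $(X_1,X_2,X_3,u)=(\pm a,\pm b,\pm3,0)$ are zeros of $G$. Let $A$ be the ring obtained from $k_0[X_1,X_2,X_3,u]/(G)$ by inverting all elements which vanish at none of these points.

Let $D_i$ be the coefficient of $X_i^2$ in $G_0$. It is a polynomial in the squares of the other two variables. We have
$$D_1(P)=\frac{(\lambda-1)(b^2+\lambda)}{a^2+1}\,,\qquad D_2(P)=\frac{(\lambda-1)(a^2+\lambda)}{b^2+1}$$
and $D_3(P)=d(a^2+1)(b^2+1)$. These values are nonzero, so $D_i+u$ is a unit in $A$.

Let $\{i,j,l\}=\{1,2,3\}$. Up to a term not involving $X_i$, the polynomial $G$ equals $(D_i+u)X_i^2-uX_jX_lX_i$. It is therefore invariant under the substitution
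\begin{equation}\label{E:vieta}
X_i\longmapsto\frac{u}{D_i+u}\,X_jX_l-X_i\,.
\end{equation}
Modulo $u$, this substitution changes the sign of $X_i$, and so it permutes the eight points. Hence it defines a $k_0[u]$-algebra endomorphism of $A$, whose square is the identity. We obtain an action on $A$ of the free product
$$\Gamma=\langle\iota_1,\iota_2,\iota_3\mid\iota_1^2=\iota_2^2=\iota_3^2=1\rangle\,,$$
where $\iota_i$ acts by \eqref{E:vieta}.

For $m\geq1$, let $\Gamma_m$ be the kernel of the action of $\Gamma$ on $A/u^mA$. Consider $\alpha\in\Gamma_m$ and $\beta\in\Gamma_{m'}$. The maps $\alpha-1$ and $\beta-1$ are $k_0[u]$-linear and send $A$ into $u^mA$ and $u^{m'}A$, respectively. Hence
$$\alpha\beta-\beta\alpha=(\alpha-1)(\beta-1)-(\beta-1)(\alpha-1)$$
sends $A$ into $u^{m+m'}A$. This shows that $[\Gamma_m,\Gamma_{m'}]\subseteq\Gamma_{m+m'}$. Since sign changes commute, $\Gamma_1$ contains $(\iota_1\iota_2)^2$ and $(\iota_2\iota_3)^2$. These generate a free group of rank $2$, because $\iota_1\iota_2$ and $\iota_2\iota_3$ freely generate the subgroup of words of even length in $\Gamma$. Thus $\Gamma_1$ is not nilpotent, and consequently $\Gamma_n\neq\{1\}$.

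Let $\rho:A\to k_0[u]_{(u)}$ be the $k_0[u]$-algebra homomorphism with $\rho(X_i)=P_i$ for $i=1,2,3$. For $\gamma\in\Gamma$ we set
$$y^\gamma=\big(\rho(\gamma X_1),\,\rho(\gamma X_2),\,\rho(\gamma X_3)\big)\,.$$
This is a zero of $G$, and $y^{\gamma\iota_i}$ arises from $y^\gamma$ by the formula \eqref{E:vieta}. Suppose that the entries of $y^\gamma$ are regular at $u=\infty$. Then $u/(D_i(y^\gamma)+u)$ takes the value $1$ there. Hence the entries of $y^{\gamma\iota_i}$ are regular at $u=\infty$ too, and $y^{\gamma\iota_i}(\infty)=\mu_i(y^\gamma(\infty))$. By induction on the length of $\gamma$ and Lemma \ref{L:markov}, we have $y^\gamma(\infty)\neq P$ for every $\gamma\neq1$.

For any $\gamma\in\Gamma_n\setminus\{1\}$, the triple $y=y^\gamma$ therefore has the required properties.
\end{proof}

We turn to arbitrary solutions over the function field of a curve, where the parameter of the pencil is taken of the form $u=(s+c)^{-1}$.

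\begin{prop}\label{P:rigid}
Let $k_1$, $C$, $\Omega$ and $\lambda,a,b$ be as in Proposition \ref{P:nocurve}, and let $k$ be the algebraic closure of $k_1(\lambda,a,b)$ in $\Omega$. Let $s\in k_1(C)$ be non-constant and $c\in\Omega$. Assume that $y\in\Omega(C)^3$ satisfies
$$(s+c)\,G_0(y)+G_1(y)=0$$
and that, at every pole of $s$, it is regular with value $P$. Let $i\in\{1,2,3\}$ be such that $y_i\neq P_i$, and let $x\in C(\Omega)$ be a zero of $y_i-P_i$ which is not a pole of $s$. Then $s(x)+c\in k$.
\end{prop}

\begin{proof}
Set $\sigma=s+c$ and $e=\sigma(x)$, and suppose that $e\notin k$. Choose a finitely generated extension $L_0$ of $k$ in $\Omega$ with $c,e\in L_0$ and $y\in L_0(C)^3$. Complete $e$ to a transcendence basis $e,e_1,\dots,e_m$ of $L_0/k$, and let $k'$ be the algebraic closure of $k(e_1,\dots,e_m)$ in $\Omega$. Then $e\notin k'$, and $k'L_0$ is the function field of a smooth projective curve $B$ over $k'$.

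We view $\sigma,y_1,y_2,y_3$ as rational functions on the surface $B\times C$ over $k'$. After a sequence of blow-ups of points $\Sigma\to B\times C$, they define morphisms
$$\sigma:\Sigma\to\pp^1\qquad\text{and}\qquad\Psi=(y_1,y_2,y_3):\Sigma\to(\pp^1)^3\,.$$
Each irreducible component of $\sigma^{-1}(\infty)$ is of one of three types:
\begin{enumerate}[$(1)$]
\item the strict transform of $B\times\{x_0\}$, where $x_0$ is a pole of $s$;
\item the strict transform of $\{x_1\}\times C$, where $x_1\in B$ is a pole of $c$;
\item an exceptional curve.
\end{enumerate}
Components of type $(1)$ exist, and by hypothesis $\Psi$ contracts each of them to $P$. Let $D$ be a component of type $(2)$ or $(3)$ with $P\in\Psi(D)$. Then $D$ is isomorphic to $C$ or to $\pp^1$. Since $G_0(y)=-\sigma^{-1}G_1(y)$, the non-empty open subset $D\cap\Psi^{-1}(\aff^3)$ of $D$ is mapped into the surface $G_0=0$. Multiplying the third coordinate by $\sqrt d$ identifies this surface with $S_\lambda$, and it sends $P$ to a point with first two coordinates $a$ and $b$. By Proposition \ref{P:nocurve}, we have $\Psi(D)=\{P\}$.

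Let $Z$ be a connected component of $\sigma^{-1}(\infty)$ containing a component of type $(1)$. By what we have just seen, $\Psi(Z)=\{P\}$. Let $\Sigma\to Y\to\pp^1$ be the Stein factorisation of $\sigma$. Then $Z$ is the support of a fibre of $\Sigma\to Y$. Hence, for an ample divisor $H$ on $(\pp^1)^3$, the divisor $\Psi^\ast H$ has degree $0$ on this fibre, and therefore on every fibre of $\Sigma\to Y$. It follows that $\Psi$ is constant on the generic fibre of $\Sigma\to Y$. In other words, $y_1,y_2,y_3$ lie in $k'(Y)$, which is a finite extension of $k'(\sigma)$.

In particular, the nonzero element $r=y_i-P_i$ satisfies an equation
$$h_0(\sigma)+h_1(\sigma)r+\dots+h_\ell(\sigma)r^\ell=0$$
with polynomials $h_0,\dots,h_\ell$ over $k'$ and $h_0\neq0$. We read this equation in $\Omega(C)$ and evaluate it at $x$. This gives $h_0(e)=0$, which contradicts $e\notin k'$.
\end{proof}

\section{Localisation of diophantine holomorphy rings}\label{S:remove}

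Proposition \ref{P:rigid} confines the points of contact to a countable set depending on $c$. We now choose two values of $c$ for which these sets are disjoint outside the poles of $s$.

\begin{prop}\label{P:pair}
Let $K$ be a field of infinite transcendence degree over $\qq$, let $F/K$ be a function field in one variable, and let $v\in\Val(F/K)$ be such that $\Oo_v$ is diophantine in $F$. Then $v$ is isolated by a pair of diophantine subsets of $F$.
\end{prop}

\begin{proof}
We may assume that $K$ is relatively algebraically closed in $F$. Choose $s\in F$ having $v$ as its only pole. There exist a finitely generated subfield $k_1\subseteq K$ and a smooth projective geometrically irreducible curve $C$ over $k_1$ such that $F=K(C)$ and $s\in k_1(C)$. Choose $\lambda,a,b,\tau\in K$ algebraically independent over $k_1$, and form $P$, $G_0$ and $G_1$ as in Section \ref{S:pencil}. Let $\Omega$ be an algebraic closure of $K$, and let $k$ be the algebraic closure of $k_1(\lambda,a,b)$ in $\Omega$. Note that $\tau\notin k$.

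For $c\in K$, we define
\begin{align*}
M_c&=\{y\in P+\mfm_v^{\oplus3}\mid (s+c)G_0(y)+G_1(y)=0\}\,,\\
N_c&=\{y_i-P_i\mid y\in M_c,\ 1\leq i\leq3\}\setminus\{0\}\,.
\end{align*}
As $\mfm_v$ is a principal ideal of $\Oo_v$, these sets are diophantine. We claim that $(N_0,N_\tau)$ isolates $v$.

Let $c\in K$ and $u=(s+c)^{-1}$. Then $u$ is transcendental over $K$ and $v(u)\geq1$. By Proposition \ref{P:contact}, for every $n\geq1$ there exists $r\in N_c$ with $v(r)\geq n$. This proves $(i)$.

Suppose that $r\in N_0$, $r'\in N_\tau$ and $w\in\Val(F/K)\setminus\{v\}$ satisfy $w(r)>0$ and $w(r')>0$. Let $x\in C(\Omega)$ be a point above $w$. It is a common zero of $r$ and $r'$, and it is not a pole of $s$. All poles of $s$ in $C(\Omega)$ lie above $v$, so the elements of $M_0$ and of $M_\tau$ take the value $P$ there. Proposition \ref{P:rigid} now yields that $s(x)\in k$ and $s(x)+\tau\in k$, contradicting $\tau\notin k$. This proves $(ii)$.
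\end{proof}

\begin{thm}\label{T:remove}
Let $K$ be a field of infinite transcendence degree over $\qq$ and $F/K$ a function field in one variable. Let $\Delta\subsetneq\Val(F/K)$, and let $S\subseteq\Val(F/K)$ be finite. If $\Oo(\Delta)$ and the rings $\Oo_v$ for $v\in S$ are diophantine in $F$, then so is $\Oo(\Delta\setminus S)$.
\end{thm}

\begin{proof}
For $|S|=1$, combine Propositions \ref{P:isolate} and \ref{P:pair}. The general case follows by induction on $|S|$.
\end{proof}

Over large fields, the hypotheses can be checked with the following results from \cite[Theorems 9.10 and 9.17]{BDD}, which we state in characteristic $0$ only.

\begin{thm}[Becher, Daans, Dittmann]\label{T:BDD}
Let $K$ be a large field and $F/K$ a function field in one variable.
\begin{enumerate}[$(a)$]
\item If $K(\sqrt{-1})$ has a quadratic field extension, then $\Oo_v$ is diophantine in $F$ for every $v\in\Val(F/K)$.
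\item Let $q$ be a Pfister form over $F$ of dimension at least $4$, and let $\Delta$ be the set of $v\in\Val(F/K)$ such that $q$ is anisotropic over the henselisation of $F$ at $v$. Then $\Oo(\Delta)$ is diophantine in $F$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:large}
Let $K$ be a large field of infinite transcendence degree over $\qq$ such that $K(\sqrt{-1})$ has a quadratic field extension. Let $R$ be a diophantine holomorphy ring of a function field in one variable $F/K$. Then $R[f]$ is diophantine in $F$ for every $f\in F$.
\end{cor}

\begin{proof}
Write $R=\Oo(\Delta)$, where we may assume that $\Delta\neq\emptyset$. Then $R$ is a Dedekind domain with fraction field $F$, and its localisations at maximal ideals are the rings $\Oo_w$ with $w\in\Delta$. Every ring between $R$ and $F$ is the intersection of those localisations which contain it. Hence $R[f]=\Oo(\Delta\setminus S)$, where $S$ is the finite set of poles of $f$. We conclude by Theorems \ref{T:remove} and \ref{T:BDD}~$(a)$.
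\end{proof}

\begin{rem}\label{R:elliptic}
A finitely generated group $M$ of $F$-points of an elliptic curve could not replace the orbit of $\Gamma$ in Proposition \ref{P:contact}. Consider the filtration $M_1\supseteq M_2\supseteq\dots$ by order of contact with the origin at $v$. Each quotient $M_n/M_{n+1}$ embeds into the additive group of $Fv$, so it is torsion-free. Hence the rank drops at every strict inclusion, and the filtration becomes stationary. As $\bigcap_nM_n=0$, we have $M_n=0$ for large $n$.
\end{rem}

\section{Function fields over the real numbers}\label{S:real}

In this section, $C$ is a smooth projective geometrically irreducible curve over $\rr$ with $C(\rr)\neq\emptyset$, and $F=\rr(C)$. We identify $C(\rr)$ with the set of $v\in\Val(F/\rr)$ such that $Fv=\rr$. This is a proper subset of $\Val(F/\rr)$. The next two lemmas are standard, and we include their proofs for completeness.

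For $m\geq 0$ and $g_1,\dots,g_m\in F^\times$, let $U(g_1,\dots,g_m)$ be the set of points of $C(\rr)$ at which all the $g_i$ are regular and positive. For $m=0$ this is $C(\rr)$. The closure of this set in the euclidean topology contains only finitely many further points, each of them a zero or pole of some $g_i$.

\begin{lem}\label{L:closed}
Let $\Delta$ be the closure of $U=U(g_1,\dots,g_m)$ in $C(\rr)$. Then $\Oo(\Delta)$ is diophantine in $F$.
\end{lem}

\begin{proof}
Let $g$ be the genus of $C$. The curve $Y^2=1+X^{2g+4}$ has genus $g+1$, so its $F$-points are constant. Hence $\rr=\{c\in F\mid 1+c^{2g+4}\text{ is a square in }F\}$ is diophantine in $F$.

Let $T$ be the set of sums $\sum_{I\subseteq\{1,\dots,m\}}\sigma_I\prod_{i\in I}g_i$, where each $\sigma_I$ is a sum of squares in $F$. Every sum of squares in $F$ is a sum of two squares \cite{Wit34}, so $T$ is diophantine. By the Artin--Lang Theorem (see \cite[Chapters 4 and 7]{BCR98}), an element of $F$ lies in $T$ if and only if it is non-negative at every point of $U$ where it is regular.

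The set $\Delta$ is compact and $U$ is open in $C(\rr)$. Hence $f\in F$ has no pole in $\Delta$ if and only if $f$ is bounded on the set of points of $U$ where it is regular. This holds if and only if $c-f^2\in T$ for some $c\in\rr$.
\end{proof}

\begin{lem}\label{L:realval}
For every $v\in C(\rr)$, the ring $\Oo_v$ is diophantine in $F$.
\end{lem}

\begin{proof}
Let $s\in F$ have $v$ as its only pole. For $f\in F$, set
$$f^\ast=\frac{f^2(1+s^2)}{1+s^2+f^2}\,.$$
Consider $w\in C(\rr)$ and let $m_w=\min\{0,w(s)\}$. As $Fw=\rr$, we have $w(1+s^2)=2m_w$ and $w(1+s^2+f^2)=2\min\{m_w,w(f)\}$. Hence $w(f^\ast)=2\max\{m_w,w(f)\}$. Since $m_v<0$ and $m_w=0$ for $w\neq v$, we have $f\in\Oo_v$ if and only if $f^\ast\in\Oo(C(\rr))$. The latter ring is diophantine by Lemma \ref{L:closed}.
\end{proof}

\begin{thm}\label{T:real}
For every semialgebraic set $\Delta\subseteq C(\rr)$, the ring $\Oo(\Delta)$ is diophantine in $F$.
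\end{thm}

\begin{proof}
Up to finitely many points, $\Delta$ is a finite union of sets of the form $U(g_1,\dots,g_m)$. Hence $\Delta=\Delta'\setminus S$, where $S\subseteq C(\rr)$ is finite and $\Delta'$ is a finite union of points and of closures of such sets. By Lemmas \ref{L:closed} and \ref{L:realval}, $\Oo(\Delta')$ is a finite intersection of diophantine sets, and $\Oo_v$ is diophantine for each $v\in S$. Now Theorem \ref{T:remove} applies.
\end{proof}

\begin{cor}\label{C:real}
Let $X$ be a smooth geometrically irreducible curve over $\rr$. Then the ring of functions without poles in $X(\rr)$ is diophantine in $\rr(X)$. In particular, the set of rational functions without poles in $\rr$ is diophantine in $\rr(t)$.
\end{cor}

\begin{proof}
If $X(\rr)=\emptyset$, there is nothing to show. Otherwise, $X(\rr)$ is a cofinite subset of $C(\rr)$ for the smooth completion $C$ of $X$, and we apply Theorem \ref{T:real}.
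\end{proof}

\begin{ex}
For $\rr(t)$ the definition is short enough to be spelled out. Fix $\lambda,a,b,\tau\in\rr$ algebraically independent over $\qq$. For $c\in\{0,\tau\}$, consider the solutions $y\in\rr(t)^3$ of
$$(t+c)\,G_0(y)+G_1(y)=0\,,\qquad y(\infty)=(a,b,3)\,,$$
and let $N_c$ be the set of nonzero entries of the triples $y-(a,b,3)$. Then $f\in\rr(t)$ has no pole in $\rr$ if and only if
$$f=g+\frac{h}{r}=g'+\frac{h'}{r'}$$
for some $r\in N_0$, $r'\in N_\tau$ and some $g,h,g',h'\in\rr(t)$ which are bounded on $\rr$.
\end{ex}

\section{Function fields over \texorpdfstring{$p$}{p}-adic fields}\label{S:padic}

Let $K$ be a $p$-adic field. It is large, being henselian, and $K(\sqrt{-1})$ has a quadratic field extension. Theorem \ref{T:BDD} will give us the holomorphy ring of the places of odd degree. To pass from these to the rational places, we use a polynomial modelled on the Kochen operator.

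\begin{lem}\label{L:kochen}
There exists $\Phi\in K[X]$ with the following properties:
\begin{enumerate}[$(a)$]
\item For every $x\in K$, the element $\Phi(x)$ is not a square in $K$.
\item For every finite field extension $L/K$ with $L\neq K$, there exists $x\in L$ such that $\Phi(x)$ is a nonzero square in $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be a uniformiser of $K$ and $\kappa$ the cardinality of its residue field. Let $\nu$ be the valuation on an algebraic closure of $K$, normalised by $\nu(\pi)=1$. Fix an integer $m>\nu(4)+1$ and set
$$\Phi=(X^\kappa-X)^{2m}+\pi^{2m-1}\big(1+(X^\kappa-X)^{4m}\big)\,.$$
For a given $x$ we abbreviate $\xi=x^\kappa-x$.

$(a)$ For $x\in K$ we have $\nu(\xi)\geq1$ or $\nu(\xi)\leq-1$. In the first case $\nu(\Phi(x))=2m-1$, and in the second case $\nu(\Phi(x))=2m-1+4m\nu(\xi)$. Both values are odd.

$(b)$ If the residue field of $L$ is larger than that of $K$, take an integral element $x\in L$ whose residue is not in the residue field of $K$. Otherwise $L/K$ is ramified, and we take a uniformiser $x$ of $L$. In both cases $0\leq\nu(\xi)\leq\frac12$. Hence $\Phi(x)=\xi^{2m}(1+\varepsilon)$ with $\nu(\varepsilon)\geq m-1>\nu(4)$. By Hensel's Lemma, this is a nonzero square in $L$.
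\end{proof}

\begin{prop}\label{P:rational}
Let $F/K$ be a function field in one variable, and let $\Delta_1=\{v\in\Val(F/K)\mid Fv=K\}$. Then $\Oo(\Delta_1)$ is diophantine in $F$.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of $v\in\Val(F/K)$ for which $[Fv:K]$ is odd. It is a proper subset of $\Val(F/K)$: if $s\in F$ is transcendental over $K$ and $c\in K$ is a non-square, then no zero of $s^2-c$ lies in $\Delta$.

Let $q$ be the norm form of the quaternion division algebra over $K$. For a finite extension $L/K$, the form $q$ is anisotropic over $L$ if and only if $[L:K]$ is odd \cite[Chapter XIII, \S3]{Ser79}. As $q$ has coefficients in $K$, it is anisotropic over the henselisation of $F$ at $v\in\Val(F/K)$ if and only if it is anisotropic over $Fv$. By Theorem \ref{T:BDD}~$(b)$, the ring $R=\Oo(\Delta)$ is therefore diophantine. With $\Phi$ as in Lemma \ref{L:kochen}, it suffices to show that
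$$\Oo(\Delta_1)=\{f\in F\mid\exists\,x,z\in R:\ (z^2-\Phi(x))f\in R\}\,.$$

If $x,z\in R$ and $v\in\Delta_1$, then $z^2-\Phi(x)$ is a unit of $\Oo_v$, by Lemma \ref{L:kochen}~$(a)$. This gives the inclusion from right to left.

Now let $f\in\Oo(\Delta_1)$. Let $T$ be the finite set of poles of $f$ in $\Delta$, and choose $n\in\nat$ with $w(f)\geq-n$ for all $w\in T$. For $w\in T$ we have $Fw\neq K$. By Lemma \ref{L:kochen}~$(b)$, there is $x_w\in\Oo_w$ such that the residue of $\Phi(x_w)$ is a nonzero square. Then $\Phi(x_w)$ is a square in the completion of $\Oo_w$, so there is $z_w\in\Oo_w$ with $w(z_w^2-\Phi(x_w))\geq n$. By Theorem \ref{T:SA}, we find $x,z\in R$ with $w(x-x_w)\geq n$ and $w(z-z_w)\geq n$ for all $w\in T$. Then $(z^2-\Phi(x))f\in R$.
\end{proof}

\begin{thm}\label{T:padic}
Let $X$ be a smooth geometrically irreducible curve over the $p$-adic field $K$. Then the ring of functions without poles in $X(K)$ is diophantine in $K(X)$.
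\end{thm}

\begin{proof}
Let $F=K(X)$ and let $\Delta_1$ be as in Proposition \ref{P:rational}. The ring in question is $\Oo(\Delta_1\setminus S)$, where $S$ is the finite set of points of the smooth completion of $X$ which lie outside $X$. By Proposition \ref{P:rational} and Theorem \ref{T:BDD}~$(a)$, the rings $\Oo(\Delta_1)$ and $\Oo_v$ for $v\in S$ are diophantine. Since $K$ is uncountable, its transcendence degree over $\qq$ is infinite, and we conclude by Theorem \ref{T:remove}.
\end{proof}

\end{document}
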